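\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.8cm, vmargin={3.2cm,3.2cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{Deep zeroes in the spectra of finitely valued stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Borichev, Sodin and Weiss, a finitely valued stationary process on $\bZ$
with a spectral gap is periodic. We replace the gap by a zero of the spectral measure at one
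point, and find how deep this zero has to be to make the realizations periodic. The critical
rate is $\exp\bigl(-1/(\theta\log\frac1\theta\log\log\frac1\theta\cdots)\bigr)$, where the
product is continued as long as the iterated logarithms exceed $1$. In particular, the
divergence of Szeg\H{o}'s integral is not enough, even for a regular rate.
\end{abstract}

\section{Introduction}

Let $\xi\colon\bZ\to\bC$ be a wide-sense stationary process. Its {\em spectral measure} is the
positive measure $\rho$ on the unit circle $\bT$ for which
${\rm Cov}(\xi(n),\xi(m))=\int_\bT t^{n-m}\,\dd\rho(t)$. Borichev, Sodin and Weiss~\cite{BSW}
proved that if $\xi$ takes finitely many values and $\rho$ vanishes on an arc, then $\xi$ is
periodic, and they asked what other restrictions such spectral measures obey. Here we ask how fast
$\rho$ may vanish at a single point. Fix $t_0\in\bT$ and put
\begin{equation}\label{eq:H}
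H(\theta)=-\log\rho\bigl(\{t_0e^{\ii s}\colon 0<s\le\theta\}\bigr).
\end{equation}
We will show that {\em if $\xi$ is finitely valued and
\begin{equation}\label{eq:main}
\lim_{T\to\infty}\int_{e^{-T}}^{1/T}H(\theta)\,\dd\theta=+\infty,
\end{equation}
then almost every realization of $\xi$ is periodic}. No regularity of $\rho$ is assumed. The
condition is sharp: {\em if $h\ge0$ is any non-increasing function for which
$\int_{e^{-T}}^{1/T}h$ stays bounded, then there is a finitely valued ergodic process, almost
surely not periodic, with $H\ge h$ at $t_0=1$}.

Thus the threshold is the function
\[
h_*(\theta)=\frac1{\theta\,\log\frac1\theta\,\log\log\frac1\theta\,\cdots}\,,
\]
where the product contains all iterated logarithms of $1/\theta$ that are at least $1$. If
$H/h_*\to\infty$, the realizations are periodic, while $H\ge\lambda h_*$ does not force this for
any constant $\lambda$. One might have expected the threshold to be Szeg\H{o}'s condition
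$\int_0H=\infty$, at least for regular $H$. It is not, since $\int_0h_*=\infty$.

The periodicity theorem of~\cite{BSW} descends from theorems of Szeg\H{o} and
Helson~\cite{Helson} on sequences with finitely many values. An integer-valued version is
in~\cite{BNS}, and Lachi\`eze-Rey~\cite{LR} gave an extension to $\bZ^d$. To our knowledge, the
weakest hypothesis previously known to give periodicity on $\bZ$ is condition $(\Theta)$
of~\cite[Theorem~5]{BSW}, which concerns strictly stationary processes and requires the linear
prediction errors $e_n(\rho)$ to be square summable. For the density $e^{-\beta/|\theta|}$ it
holds when $\beta$ is large and fails when $\beta$ is small~\cite[Theorem~8]{BSW}. Borichev,
Kononova and Sodin~\cite{BKS} found the order of $\log e_n(\rho)$ for regular deep zeroes. For the
density $\exp(-1/(|\theta|\log\frac1{|\theta|}))$ they got
$|\log e_n(\rho)|\simeq\log\log n$, which is very far from $(\Theta)$.
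Condition~\eqref{eq:main} holds for all these densities.

Our proof of periodicity follows the prediction scheme of~\cite{BSW}, and as in~\cite{BSW,BKS}
the predictor is a Taylor polynomial of an outer function. The new point is that the predictor
need not be small in $L^2(\rho)$ away from $t_0$. Since $\xi$ is bounded and its values are
separated, a filter of small $\ell^1$-norm never causes a wrong prediction. A deterministic
relative of this is the theorem of Borwein and Erd\'elyi~\cite{BE} that a non-zero polynomial with
coefficients in $\{-1,0,1\}$ cannot be smaller than $e^{-C/a}$ on a whole arc of length $a$. The
examples are sums of sparse periodic sequences, which we find by a variant of Siegel's lemma.

In the last section we turn to processes with two values. Using one-bit sigma-delta
quantization~\cite{DD,G}, we show that they can be non-periodic with $H\ge h$ near $0$ whenever
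$\int_0h<\infty$.

Two questions remain open. For a general non-increasing $h$, we prove that the bound $H\ge h$
forces periodicity if $\int_{1/\exp T}^{1/T}h\to\infty$, and only if
$\int_{1/\exp_4T}^{1/T}h\to\infty$, where $\exp_4$ is the fourth iterate of $\exp$. These two
conditions coincide unless $\int_{1/\exp T}^{1/T}h$ is unbounded without tending to infinity, and
in that case we have no exact criterion. Also, our examples at the critical depth take at least
three values. We do not know whether two values would do.

\section{Prediction modulo a small filter}

Throughout, $C$ and $c$ denote positive numerical constants. For a finite set $X\subset\bC$ with
at least two points, $D_X$ is its diameter and $\delta_X$ is the least distance between its
points. For a function $R$ on $\bT$ we put $\|R\|_W=\sum_{k\in\bZ}|\widehat R(k)|$. By the
Cauchy--Schwarz inequality, every Lipschitz function satisfies
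\begin{equation}\label{eq:wiener}
\|R\|_W\le\|R\|_\infty+2\|R'\|_\infty .
\end{equation}

\subsection{A weaker form of condition $(\Theta)$}

For $\gamma\ge0$, let
\[
e_n(\rho,\gamma)=\inf\|P-R\|_{L^2(\rho)},
\]
where $P$ runs over algebraic polynomials of degree at most $n$ with $P(0)=1$, and $R$ runs over
functions with $\|R\|_W\le\gamma$. Then $e_n(\rho,0)=e_n(\rho)$ is the usual prediction error.
So for finite sets of values the next theorem contains~\cite[Theorem~5]{BSW}, and it does not need
strict stationarity.

\begin{theorem}\label{thm:pred}
Let $X\subset\bC$ be finite, let $\xi\colon\bZ\to X$ be a wide-sense stationary process with
spectral measure $\rho$, and let $\gamma=\delta_X/(4D_X)$. Suppose that
$\sum_ne_n(\rho,\gamma)^2<\infty$. Then almost every realization of $\xi$ is periodic, and $\rho$
is carried by the roots of unity.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:pred}}

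Translating $X$, we assume that $\xi$ has zero mean, so that $|\xi(n)|\le D_X$. Choose admissible
$P_n(t)=1+\sum_{k=1}^nq_{n,k}t^k$ and $R_n$ so that the numbers
$p_n=16\delta_X^{-2}\|P_n-R_n\|^2_{L^2(\rho)}$ are summable. For every $m\in\bZ$,
\[
\xi(m)+\sum_{k=1}^nq_{n,k}\,\xi(m+k)=\sum_{k\in\bZ}\widehat{R_n}(k)\,\xi(m+k)+Y,
\qquad \bE|Y|^2=\|P_n-R_n\|^2_{L^2(\rho)} .
\]
The series on the right is at most $\gamma D_X=\delta_X/4$ in modulus. By Chebyshev's inequality,
the left-hand side has modulus less than $\delta_X/2$ with probability at least $1-p_n$.

Let $E_{m,N}$ be the event that
\[
\Bigl|\xi(m-n)+\sum_{k=1}^nq_{n,k}\,\xi(m-n+k)\Bigr|<\tfrac12\delta_X
\qquad\text{for all } n\ge N .
\]
Its probability is at least $1-\sum_{n\ge N}p_n$. On $E_{m,N}$, the values
$\xi(m-N+1),\dots,\xi(m)$ determine in turn $\xi(m-N),\xi(m-N-1),\dots$, by a rule that does not
depend on $m$. Hence on this event the sequence $(\xi(m-j))_{j\ge0}$ lies in a fixed set with at
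most $|X|^N$ elements.

By Fatou's lemma, with probability at least $1-\sum_{n\ge N}p_n$ the event $E_{m,N}$ occurs for
infinitely many $m>0$. Then there are $m_1<m_2<\cdots$ for which the sequences
$(\xi(m_i-j))_{j\ge0}$ all coincide. This common sequence has period $m_2-m_1$. So $\xi$ has this
period on every half-line $(-\infty,m_i]$, and therefore on $\bZ$. Letting $N\to\infty$, we get
the first claim.

The probability $\varepsilon_n$ that $n!$ is not a period of $\xi$ tends to $0$, and
$\int|t^{k\cdot n!}-1|^2\,\dd\rho\le D_X^2\varepsilon_n$ for all $k$. Averaging over $k$ gives
$2\rho\{t\colon t^{n!}\ne1\}\le D_X^2\varepsilon_n$, which proves the second claim. \hfill$\Box$

\section{Zeroes that force periodicity}

Here is our main result. The function $H$ defined by~\eqref{eq:H} is non-increasing. It equals
$+\infty$ near $0$ when $t_0$ lies in a spectral gap.

\begin{theorem}\label{thm:main}
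There is a numerical constant $C_0$ with the following property. Let $X\subset\bC$ be finite, and
let $\xi\colon\bZ\to X$ be a wide-sense stationary process. Suppose that for some $t_0\in\bT$
\[
\liminf_{T\to\infty}\int_{e^{-T}}^{1/T}H(\theta)\,\dd\theta>C_0\log\frac{2D_X}{\delta_X}\,.
\]
Then almost every realization of $\xi$ is periodic, and $\rho$ is carried by the roots of unity.
\end{theorem}

In the absence of a gap the period may be random and unbounded, however deep the zero is. Indeed,
a random shift of the sequence that alternates blocks of $N$ plus ones and $N$ minus ones has no
spectrum in $\{|\theta|<\pi/N\}$, and we can mix these processes with positive weights that decay
as fast as we wish.

\subsection{The localization lemma}

Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:pred} and the next lemma, since
$1/\gamma=4D_X/\delta_X\le(2D_X/\delta_X)^2$.

\begin{lemma}\label{lem:local}
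For $0<\gamma\le\frac14$ there are $K\le C\log(1/\gamma)$ and $n_0$ such that the following holds.
If $n\ge n_0$, $T=\frac15\log n$, and $\int_{e^{-T}}^{1/T}H\ge K$, then
$e_n(\rho,\gamma)^2\le Cn^{-6/5}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:local}}

Rotations of $\rho$ do not change $e_n(\rho,\gamma)$, so we take $t_0=1$. We identify
$e^{\ii\theta}$ with $\theta\in[-\pi,\pi]$. Let $a=C_1\log(1/\gamma)$, where the numerical constant
$C_1$ will be chosen below, and let $K=32\pi a+13$. We assume throughout that $T$ is large in
terms of $\gamma$.

\subsubsection{An outer function}

Put $\sigma=e^{-T}$ and $\eta=\sup\{\theta\le1/T\colon H(\theta)\ge12T\}$, with $\eta=0$ if this
set is empty. The integral of $H$ over $[\max(\sigma,\eta),1/T]$ is at most $12$. Hence
\[
\eta>\sigma,\qquad H\ge12T\ \text{ on }(0,\eta),\qquad \int_\sigma^\eta H>32\pi a .
\]
Define
\[
v(\phi)=\min\bigl\{A,\ \tfrac14H(\max(4\phi,\sigma))\bigr\}
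\qquad\text{for } \sigma/8\le\phi<\eta/4,
\]
and $v=0$ elsewhere. For $A=\infty$ the mean of $v$ over the circle is at least
$\frac1{32\pi}\int_\sigma^\eta H>a$. So we can fix a finite $A>0$ for which this mean equals $a$.
Since $v$ is equal to its maximum on $[\sigma/8,\sigma/4]$, we have
$\|v\|_\infty\le16\pi a/\sigma$. Let
\[
V(z)=\frac1{2\pi}\int\frac{e^{\ii\phi}+z}{e^{\ii\phi}-z}\,v(\phi)\,\dd\phi,
\qquad r=1-\sigma^3,\qquad G(z)=(1-z)^2e^{V(rz)-a}.
\]
Then $G$ is analytic in $\{|z|<1/r\}$, $G(0)=1$, and ${\rm Re}\,V$ is the Poisson integral of $v$.

We need two estimates. The first is
\begin{equation}\label{eq:inside}
{\rm Re}\,V(re^{\ii\theta})\le\tfrac14H(\theta)+1,\qquad 0<\theta\le\eta/2 .
\end{equation}
For $\theta\le\sigma$ this holds because $\|v\|_\infty\le\frac14H(\sigma)$. Let $\theta>\sigma$.
For $\phi\ge\theta/2$ we have $v(\phi)\le\frac14H(\theta)$. For $0<\phi<\theta/2$ the Poisson
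kernel is at most $C\sigma^3/\theta^2\le C\sigma$, so these $\phi$ contribute at most
$Ca\sigma\le1$.

The second estimate concerns $\theta\notin(\sigma/16,\eta/3)$. For such $\theta$, the distance
from $re^{\ii\theta}$ to the support of $v$ is at least $c\max(|\theta|,\sigma)$. Therefore
${\rm Re}\,V(re^{\ii\theta})\le Ca\sigma\le1$ and $|V'(re^{\ii\theta})|\le Ca/\theta^2$, whence
\begin{equation}\label{eq:outside}
|G(e^{\ii\theta})|\le Ce^{-a}\theta^2,\qquad |G'(e^{\ii\theta})|\le C(1+a)e^{-a}.
\end{equation}

\subsubsection{The predictor}

Let $\chi$ be the continuous function that equals $1$ on $[\sigma/16,\eta/3]$, vanishes outside
$[\sigma/32,\eta/2]$, and is linear on the two remaining intervals. Then
$|\chi'(\theta)|\le3/|\theta|$. By~\eqref{eq:outside} and~\eqref{eq:wiener},
\[
\|(1-\chi)G\|_W\le C(1+a)e^{-a}\le\gamma/2,
\]
provided that $C_1$ is large enough.

Let $P$ be the Taylor polynomial of $G$ of degree $n=\sigma^{-5}$. Since
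$|G|\le9e^{\|v\|_\infty}$ in $\{|z|<1/r\}$, Cauchy's estimates give
\[
\|G-P\|_W\le9e^{\|v\|_\infty}\sum_{k>n}r^k
\le9\sigma^{-3}\exp\bigl(16\pi a\sigma^{-1}-\sigma^{-2}\bigr)\le\gamma/2 .
\]
Thus $R=P-\chi G$ satisfies $\|R\|_W\le\gamma$, and
$e_n(\rho,\gamma)\le\|\chi G\|_{L^2(\rho)}$.

It remains to bound this norm. Let $F=e^{-H}$, that is, $F(\theta)=\rho((0,\theta])$. We have
$\rho\{\theta>0\colon F(\theta)\le y\}\le y$ for all $y\ge0$. Hence, by~\eqref{eq:inside},
\[
\int|\chi G|^2\,\dd\rho\le C\int_{(0,\eta/2]}F^{-1/2}\,\dd\rho
\le C\int_0^{F(\eta/2)}\frac{\dd y}{\sqrt y}\le Ce^{-6T}=Cn^{-6/5}.
\]
This proves the lemma, and with it Theorem~\ref{thm:main}. \hfill$\Box$

\section{Non-periodic processes with a deep zero}

From now on $J_\theta=\{e^{\ii s}\colon|s|\le\theta\}$. Our examples have a zero of the required
depth on both sides of the point $1$.

\begin{theorem}\label{thm:example}
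Let $h\colon(0,\pi]\to[0,\infty)$ be non-increasing, let $K>0$, and suppose that
\begin{equation}\label{eq:four}
\int_{1/\exp_4T}^{1/T}h(\theta)\,\dd\theta\le K
\end{equation}
for some arbitrarily large values of $T$. Put $M=\lfloor e^{140K}\rfloor$. Then there is a
stationary ergodic process $\xi\colon\bZ\to\{-M,\dots,M\}$, almost surely not periodic, such that
\[
\rho(J_\theta)\le e^{-h(\theta)},\qquad 0<\theta\le\pi .
\]
\end{theorem}

The integral in~\eqref{eq:four} is a sum of four integrals of the form
$\int_{e^{-T}}^{1/T}h$. So the theorem applies whenever the latter are bounded.

\subsection{Two lemmas on quadratic forms}

The first lemma is of the same kind as Siegel's lemma. Counting by means of entropy is familiar
from discrepancy theory, see~\cite{Spencer}. We use the standard fact that a density $\psi$ on
$\bR^d$ with covariance matrix $\Sigma$ satisfies
$-\int\psi\log\psi\le\frac12\log\bigl((2\pi e)^d\det\Sigma\bigr)$.

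\begin{lemma}\label{lem:siegel}
Let $d\ge4$ and $M\ge1$ be integers, and let $B$ be a real positive semidefinite $d\times d$
matrix with $\det(I+B)\le(M+1)^d$. Then there is a non-zero $q\in\{-M,\dots,M\}^d$ with
$\langle Bq,q\rangle\le M^3d$.
\end{lemma}

\noindent{\em Proof:}
Let $x,x'$ be independent and uniformly distributed on $\{0,\dots,M\}^d$, and put $q=x-x'$. Let
$\psi$ be the density of $\frac2MB^{1/2}x+Z$, where $Z$ is an independent standard Gaussian vector.
The coordinates of $x$ have variance at most $M^2/4$, so the covariance matrix of $\psi$ is at most
$I+B$. By a Gaussian integration and Jensen's inequality,
\[
(4\pi)^{-d/2}\,\bE\,e^{-\langle Bq,q\rangle/M^2}=\int\psi^2
\ge\exp\int\psi\log\psi\ge(2\pi e)^{-d/2}(M+1)^{-d/2}.
\]
Hence $\bE\,e^{-\langle Bq,q\rangle/M^2}\ge(4/e)^{d/2}(M+1)^{-d}\ge2(M+1)^{-d}$. The event
$\{q=0\}$ has probability $(M+1)^{-d}$. So some $q\ne0$ satisfies
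$\langle Bq,q\rangle\le M^2d\log(M+1)\le M^3d$. \hfill$\Box$

\medskip
Let $\ell\le N$. For $q\in\bR^\ell$ put $Q(t)=\sum_{k=0}^{\ell-1}q_kt^k$, and define the real
symmetric $\ell\times\ell$ matrix $B_\theta$ by
\[
\langle B_\theta q,q\rangle=\frac1N\sum_{t^N=1,\ t\in J_\theta}|Q(t)|^2 .
\]
By Parseval's identity, $0\le B_\theta\le I$.

\begin{lemma}\label{lem:det}
For $A\ge1$ and $2\pi/N\le\theta\le\pi$,
\[
\log\det(I+e^AB_\theta)\le\min\bigl\{NA\theta,\ \ 16\,\ell A\theta+2A(A+\log\ell+2)\bigr\}.
\]
\end{lemma}

\noindent{\em Proof:}
Each eigenvalue of $B_\theta$ contributes at most $\log(1+e^A)\le2A$. The rank of $B_\theta$ is at
most $N\theta/\pi+1\le N\theta/2$, which gives the first bound.

Let $d=\lceil8\ell\theta+A+\log\ell\rceil$, and suppose that $\sum_kq_kk^j=0$ for $0\le j<d$. By
Taylor's formula, for $|s|\le\theta$ we have
\[
|Q(e^{\ii s})|\le\frac{(\ell\theta)^d}{d!}\sum_k|q_k|\le e^{-d}\sqrt\ell\,\|q\|_2 .
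\]
By the minimax principle, all but at most $d$ eigenvalues of $B_\theta$ are at most
$\ell e^{-2d}\le e^{-A}/\ell$. Thus $\log\det(I+e^AB_\theta)\le2Ad+1$, which gives the second
bound. \hfill$\Box$

\subsection{Sparse periodic sequences}

Call a sequence, or a subset of $\bZ$, {\em dyadic} if it is periodic and its period is a power of
$2$. For a periodic sequence $f$, let $\rho_f$ be the spectral measure of a uniformly random shift
of $f$.

\begin{lemma}\label{lem:block}
Let $h$, $K$ and $M$ be as in Theorem~\ref{thm:example}. Let $\tau>0$, and let $E\subset\bZ$ be a
dyadic set of density at most $\frac12$. Then there is a non-zero dyadic sequence
$f\colon\bZ\to\{-M,\dots,M\}$ that vanishes on $E$, has support of density at most $\tau$, and
satisfies $\rho_f(J_\theta)\le\tau e^{-h(\theta)}$ for $0<\theta\le\pi$.
\end{lemma}

\noindent{\em Proof:}
We take $T$ satisfying~\eqref{eq:four} and large in terms of $K$, $\tau$ and $E$. Let $L$ be the
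power of $2$ with $e^{4KT}\le L<2e^{4KT}$. Integrating over $[1/(2T),1/T]$, we see that
$h(1/T)\le2KT\le\frac12\log L$. Put
\[
\theta_j=\pi2^{-j},\qquad A_j=h(\theta_{j+1}),\qquad
\mathcal J=\bigl\{0\le j\le3^LL\colon A_j>\tfrac12\log L\bigr\}.
\]
For $j\in\mathcal J$ we have $A_j\ge1$ and $\theta_{j+1}<1/T$. Moreover,
$\theta_{j+2}\ge2^{-3^LL-1}\ge1/\exp_4T$, because
$\log\log2^{3^LL+1}\le2L\le\exp\exp T$. Hence
\begin{equation}\label{eq:sum}
\sum_{j\in\mathcal J}A_j\theta_j\le4\sum_{j\in\mathcal J}\int_{\theta_{j+2}}^{\theta_{j+1}}h\le4K .
\end{equation}
The $L$ ranges $3^{i-1}L\le j<3^iL$, $1\le i\le L$, are disjoint. So for one of the numbers
$n=3^iL$,
\begin{equation}\label{eq:quiet}
\sum_{j\in\mathcal J,\ n/3\le j<n}A_j\theta_j\le4K/L .
\end{equation}
We fix this $n$ and put
\[
N=2^n,\qquad \ell=N/L,\qquad B=\sum_{j\in\mathcal J,\ j<n}e^{A_j}B_{\theta_j}.
\]
Note that $\ell$ is a power of $2$ and $\ell\ge2^n/n$. For large $T$, the period of $E$ divides
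$\ell$.

Recall that $\det(I+B'+B'')\le\det(I+B')\det(I+B'')$ for positive semidefinite $B',B''$. For
$j\ge n/3$ we use the first bound of Lemma~\ref{lem:det} together with~\eqref{eq:quiet}. For
$j<n/3$ we use the second bound together with~\eqref{eq:sum}, which also gives
$A_j\le2K2^{n/3}$. We obtain
\[
\log\det(I+B)\le4K\ell+64K\ell+O_K\bigl(n^22^{2n/3}\bigr)\le70K\ell .
\]

The set $S=\{0,\dots,\ell-1\}\setminus E$ has at least $\ell/2$ elements. By the interlacing of
eigenvalues, the principal submatrix $B^S$ of $B$ indexed by $S$ satisfies
\[
\det(I+B^S)\le\det(I+B)\le e^{140K|S|}\le(M+1)^{|S|}.
\]
Lemma~\ref{lem:siegel} gives a non-zero $q\in\{-M,\dots,M\}^\ell$, supported by $S$, with
$\langle Bq,q\rangle\le M^3\ell$. Let $f$ be the $N$-periodic sequence that equals $q$ on
$[0,\ell)$ and vanishes on $[\ell,N)$. It vanishes on $E$, its support has density at most $1/L$,
and
\[
\rho_f=\frac1{N^2}\sum_{t^N=1,\ t\ne1}|Q(t)|^2\,\delta_{\bar t}\,.
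\]

Let $\theta_{j+1}<\theta\le\theta_j$, so that $h(\theta)\le A_j$. There are three cases.
\begin{itemize}
\item If $j\ge n$, then $\theta<2\pi/N$ and $\rho_f(J_\theta)=0$.
\item If $j<n$ and $j\in\mathcal J$, then
$\rho_f(J_\theta)\le N^{-1}\langle B_{\theta_j}q,q\rangle\le M^3L^{-1}e^{-A_j}$.
\item If $j<n$ and $j\notin\mathcal J$, then
$\rho_f(J_\theta)\le\rho_f(\bT)\le M^2L^{-1}\le M^2L^{-1/2}e^{-A_j}$.
\end{itemize}
In all cases $\rho_f(J_\theta)\le M^3L^{-1/2}e^{-h(\theta)}$, and $M^3L^{-1/2}\le\tau$ for large
$T$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:example}}

We construct dyadic sequences $f_1,f_2,\dots$ by induction. Let $N_k$ be the least common period of
$f_1,\dots,f_k$, with $N_0=1$. To get $f_k$, we apply Lemma~\ref{lem:block} with
$\tau=4^{-k}/N_{k-1}$ and with $E$ the union of the supports of $f_1,\dots,f_{k-1}$. This union has
density less than $\frac13$. Since $f_k\ne0$, we have $N_k\ge4^k$.

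We regard the $f_k$ as functions on the group $\bZ_2$ of $2$-adic integers with its Haar
probability measure. Their supports are disjoint, so $F=\sum_kf_k$ takes values in
$\{-M,\dots,M\}$. The process
\[
\xi(n)=F(\omega+n),\qquad \omega\in\bZ_2,
\]
is stationary and ergodic. The number $\rho(J_\theta)^{1/2}$ is the norm of a spectral projection
of $F-\bE F$ for the translation operator in $L^2(\bZ_2)$. By the triangle inequality,
\[
\rho(J_\theta)^{1/2}\le\sum_{k\ge1}\rho_{f_k}(J_\theta)^{1/2}
\le\sum_{k\ge1}2^{-k}e^{-h(\theta)/2}=e^{-h(\theta)/2}.
\]

Suppose that $\xi$ has a period $p$ with positive probability. By ergodicity, $F(\cdot+p)=F$ almost
everywhere. Then $F$, as an element of $L^2$, is invariant under the closure of $p\bZ$, which
contains $N_k\bZ_2$ for large $k$. Thus $\sum_{i>k}f_i=F-f_1-\dots-f_k$ is almost everywhere
constant on each coset of $N_k\bZ_2$. It is non-zero on a set of positive measure, so this measure
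is at least $1/N_k$. But by construction it is at most $\sum_{i>k}4^{-i}/N_k<1/N_k$. This
contradiction completes the proof. \hfill$\Box$

\section{The critical depth}

Let $\log_k$ be the $k$-th iterate of the logarithm. For $x\ge1$, let $\nu=\nu(x)\ge0$ be the
integer with $0\le\log_{\nu+1}x<1$. Then
\[
h_*(\theta)=\frac{x}{\log_1x\cdots\log_\nu x}\,,\qquad x=1/\theta,
\]
and we put $h_*(\theta)=1/\theta$ for $1<\theta\le\pi$.

\begin{corollary}\label{cor:critical}
{\rm (A)} Let $X$ be finite, and let $\xi\colon\bZ\to X$ be wide-sense stationary. If
\[
\liminf_{\theta\to0}\frac{H(\theta)}{h_*(\theta)}>C_0\log\frac{2D_X}{\delta_X}\,,
\]
then almost every realization of $\xi$ is periodic.

\smallskip\noindent{\rm (B)} For every $\lambda>0$ there is a stationary ergodic process with
values in $\{-M,\dots,M\}$, $M=\lfloor e^{560\lambda}\rfloor$, which is almost surely not periodic
and satisfies $\rho(J_\theta)\le e^{-\lambda h_*(\theta)}$ for $0<\theta\le\pi$.
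\end{corollary}

\noindent{\em Proof:}
The function $h_*$ is continuous. It is non-increasing, since
\[
\frac{\dd\log h_*}{\dd\log x}=1-\sum_{k=1}^\nu\frac1{\log_1x\cdots\log_kx}\ge0 .
\]
The last inequality is clear for $\nu\le1$. For $\nu\ge2$ we have $\log_kx\ge e$ when $k<\nu$, so
the sum is at most $\frac1{e-1}+\frac1e<1$.

The function $s(x)=\nu(x)+\log_{\nu(x)+1}x$ is continuous, satisfies $s(e^x)=s(x)+1$, and
$\frac{\dd}{\dd\theta}s(1/\theta)=-h_*(\theta)$. Therefore
\[
\int_{e^{-T}}^{1/T}h_*=s(e^T)-s(T)=1,\qquad T\ge1 .
\]
It remains to apply Theorem~\ref{thm:main}, and Theorem~\ref{thm:example} with $K=4\lambda$.
\hfill$\Box$

\medskip
So the dependence on the set of values in Theorem~\ref{thm:main} has the right order: for
$X=\{-M,\dots,M\}$ the critical value of $\lambda$ is comparable to $\log2M$. Taking
$\lambda=10^{-3}$, we get a non-periodic ergodic process with values in $\{-1,0,1\}$, a regular
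majorant for $\rho(J_\theta)$, and $\int_0\log\rho(J_\theta)\,\dd\theta=-\infty$.

\section{Processes with two values}

When the logarithmic integral converges, two values suffice.

\begin{theorem}\label{thm:binary}
Let $h\colon(0,\pi]\to[0,\infty)$ be non-increasing and integrable. Then there is a stationary
ergodic process $\xi\colon\bZ\to\{-1,1\}$, almost surely not periodic, with
$\rho(J_\theta)\le e^{-h(\theta)}$ for all small $\theta$.
\end{theorem}

\begin{corollary}\label{cor:bertrand}
Let $X\subset\bC$ be a finite set with at least two points, let $k\ge1$, $\beta>0$, $b\in\bR$, and
\[
h(\theta)=\frac{\beta}{\theta\,\log_1\frac1\theta\cdots\log_{k-1}\frac1\theta\,
\bigl(\log_k\frac1\theta\bigr)^b}\,.
\]
The bound $\rho(J_\theta)\le e^{-h(\theta)}$ for small $\theta$ forces almost all realizations of
every $X$-valued stationary process to be periodic if and only if $b\le1$.
\end{corollary}

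Indeed, for $b\le1$ we have $h/h_*\to\infty$, and Corollary~\ref{cor:critical} applies. For $b>1$
we apply Theorem~\ref{thm:binary} to a function equal to $2h$ near $0$, and map $\{-1,1\}$ affinely
into $X$. \hfill$\Box$

\subsection{A filter}

The proof uses the greedy rule of sigma-delta quantization. The idea of keeping this rule stable by
a filter of small $\ell^1$-norm is due to G\"unt\"urk~\cite{G}.

\begin{lemma}\label{lem:filter}
For $h$ as in Theorem~\ref{thm:binary}, there is $g(z)=\sum_{k\ge0}g_kz^k$ with real coefficients
such that $g_0=1$, $\sum_{k\ge1}|g_k|\le\frac74$, $g(1)=0$, and
$|g(e^{\ii\theta})|\le e^{-h(|\theta|)}$ for small $\theta\ne0$.
\end{lemma}

\noindent{\em Proof:}
For $j\ge1$ let $\delta_j=2^{-j}$, $m_j=\lceil h(\delta_j/8)\rceil$, and
$b_j(z)=(1-z)/(1-(1-\delta_j)z)$. In the unit disk,
\[
|b_j|\le\min\Bigl(e^{\delta_j},\frac{|1-z|}{\delta_j}\Bigr),\qquad
|b_j-1|\le\frac{2\delta_j}{|1-z|},\qquad |b_j'|\le\frac{4\delta_j}{|1-z|^2}\,.
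\]
Since $h$ is monotone and integrable, $\varepsilon=\sum_{j\ge j_0}m_j\delta_j$ tends to $0$ as
$j_0\to\infty$. We take $\varepsilon\le1$. The product $\Pi=\prod_{j\ge j_0}b_j^{m_j}$ converges in
the closed disk away from $z=1$, and
\[
|\Pi-1|\le\frac{C\varepsilon}{|1-z|},\qquad |\Pi'|\le\frac{C\varepsilon}{|1-z|^2}\,.
\]
Let $f=(1-z)b_2=1-z-\frac14zb_2$. As $\|b_2\|_W=2$, we have $\|f-1\|_W\le\frac32$. Since $f$ has a
double zero at $z=1$, the function $f(\Pi-1)$ and its derivative are at most $C\varepsilon$ in the
disk. By~\eqref{eq:wiener}, $\|f(\Pi-1)\|_W\le\frac14$ for large $j_0$.

Put $g=f\Pi$. Then $g(0)=1$, $g(1)=0$, and $\|g-1\|_W\le\frac74$. If
$\delta_j/8<|\theta|\le\delta_j/4$ with $j\ge j_0$, then
$|g(e^{\ii\theta})|\le C\theta^24^{-m_j}\le C\theta^2e^{-h(|\theta|)}$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:binary}}

Fix $\alpha\in(0,\pi)$ with $\alpha/\pi$ irrational and $|g(e^{-\ii\alpha})|<\frac18$. Let $\Omega$
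be the set of pairs $(\phi,u)\in(\bR/2\pi\bZ)\times[-1,1]^\bZ$ such that
\[
\xi(n)\stackrel{\rm def}=\tfrac14\cos(\phi+n\alpha)+\sum_{k\ge0}g_ku(n-k)\in\{-1,1\}
\qquad\text{for all } n\in\bZ .
\]
It is compact and invariant under the map $(\phi,u)\mapsto(\phi+\alpha,u(\cdot+1))$.

To see that $\Omega$ is not empty, take $\phi=0$ and $u(n)=0$ for $n<-n_0$. For $n\ge-n_0$ put
successively
\[
y(n)=\tfrac14\cos n\alpha+\sum_{k\ge1}g_ku(n-k),\qquad u(n)={\rm sgn}\,y(n)-y(n),
\]
with ${\rm sgn}\,0=1$. By induction, $|y(n)|\le2$ and $|u(n)|\le1$. Any limit point as
$n_0\to\infty$ lies in $\Omega$.

Equip $\Omega$ with an ergodic invariant probability measure. Then $\xi$ is a stationary ergodic
process, and $\phi$ is uniformly distributed. Let $\rho_u$ be the spectral measure of $u$, so that
$\rho_u(\bT)\le1$. For $\theta<\alpha$ the cosine has no spectrum in $J_\theta$. Hence, for small
$\theta$,
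\[
\rho(J_\theta)=\int_{J_\theta}|g|^2\,\dd\rho_u\le e^{-h(\theta)} .
\]
Finally,
\[
\bE\bigl[\xi(0)e^{-\ii\phi}\bigr]=\tfrac18+g(e^{-\ii\alpha})\,\bE\bigl[u(0)e^{-\ii\phi}\bigr]\ne0 .
\]
If $\xi$ had a period $p$ with positive probability, then by ergodicity it would have this period
almost surely. By invariance, the last expectation would then be unchanged after multiplication by
$e^{-\ii p\alpha}\ne1$, which is impossible. \hfill$\Box$

\end{document}
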